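\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\def\EE{{\mathbb E}}
\def\fin{{\begin{flushright}\it Q.E.D.\end{flushright}}}

\begin{document}

\title[Spherical means and the rectangular convolution]{Spherical means in real dimension and the rectangular high temperature convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positivity problem for the $q$-$\gamma$ convolution, which describes sums of rectangular $\beta$-matrices at high temperature. For all $\gamma>0$ and all real $q\geq 1+\frac{1}{2\gamma}$, we prove that the convolution of an arbitrary compactly supported probability measure with a point mass is a probability measure. The point mass can be replaced by a law of Jacobi type, or by any convolution of such laws. The case of two arbitrary measures is not settled. The main step is to show that spherical means of real dimension at least $2\gamma+1$ preserve the Dirichlet means of order $\gamma$. For this we associate with the measure a solution of a singular Klein-Gordon equation, and we establish a maximum principle for its phase.
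\end{abstract}

\maketitle

\section{Introduction}

The $\beta$-addition of two spectra is defined by multiplying multivariate Bessel functions. For general $\beta$ there is no matrix model, and it is a well known problem to decide whether the result is a probability measure (see \cite{GM}, \cite{rosler}). When the size $N$ tends to infinity and $\beta N/2\rightarrow\gamma$, this addition becomes a deterministic operation on sequences of moments. For self-adjoint matrices the operation was introduced in \cite{MP} and \cite{BCG}. P. Mergny \cite{mergny} has recently proved that it preserves probability measures, by means of the convolution theory of prestarlike functions \cite{rusch}. For $N\times M$ matrices with $M/N\rightarrow q\geq1$, the limit is the $q$-$\gamma$ convolution of J. Xu \cite{xu}, and the same question arises. This convolution tends to the rectangular free convolution of \cite{BG} as $\gamma\rightarrow\infty$, and its continuation to negative integers is the convolution of polynomials of \cite{GrM}.\\

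We describe it in terms of the squared singular values. Given a compactly supported probability measure $\mu$, there is a bounded random variable $X$, unique in law, such that for large real $z$
\begin{equation}
\EE\,(z+X)^{-\gamma}=\exp\left(-\gamma\int\log(z+a)\,d\mu(a)\right).
\label{MK}
\end{equation}
It is called the {\it Dirichlet mean} of order $\gamma$ with base $\mu$, and it takes its values in the convex hull of the support of $\mu$ (\cite{CR}, \cite{kerov}). When $\mu$ is carried by $[0,\infty[$ we put
\begin{equation}
\Psi_{\mu}(y):=\sum_{n=0}^{\infty}\frac{\EE X^n}{n!\,(q\gamma)_n}\,y^n=\EE\;{}_0F_1(q\gamma;yX).
\label{Psi}
\end{equation}
The coefficients of $\Psi_\mu$ and the moments of $\mu$ determine each other by triangular polynomial relations. Up to normalization, the cumulants of \cite{xu} are the Taylor coefficients of $\log\Psi_\mu$. Thus $\mu\boxplus_{q,\gamma}\mu'$ is the sequence of moments defined by
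\begin{equation}
\Psi_{\mu\boxplus_{q,\gamma}\mu'}=\Psi_{\mu}\Psi_{\mu'},
\label{conv}
\end{equation}
and one asks whether it comes from a probability measure. We work under the assumption
\begin{equation}
k:=(q-1)\gamma-\frac12\geq0 .
\label{k}
\end{equation}
The number $k$ is the limit of the multiplicity $\frac{\beta}{2}(M-N+1)-\frac12$ of the short roots, so (\ref{k}) is the usual sign condition of Dunkl theory.

We give a positive answer, in the whole range (\ref{k}), when $\mu$ is arbitrary and $\mu'$ is a point mass. This corresponds to the addition of a multiple of a Haar distributed isometry. We then extend the result to laws of Jacobi type, and to the closed semigroup generated by all these measures. We do not obtain it for two arbitrary measures. When $k=0$, a projection on a line reduces the case of a point mass to the theorem of \cite{mergny}. For $k>0$ we know of no such reduction, and the only summand that seems to have been accessible is the Laguerre law, through the $\beta$-Laguerre process (see \cite{ABMV}, \cite{TT}).\\

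The idea is to regard $X$ as a radial variable in a space of real dimension $2q\gamma$, as in \cite{kingman} and \cite{weinstein}. The convolution with a point mass is then a spherical mean, so it is governed by a wave equation. In part 2 we state the result on the sphere, we derive this equation, and we describe its solutions near the singular lines. In part 3 we prove a maximum principle for the phase of these solutions, and we deduce the theorem by a continuity method. Part 4 returns to the $q$-$\gamma$ convolution. Two facts on fractional integrals are recalled in the Appendix.

\section{Spherical means of Dirichlet means}

We fix $\gamma>0$, $k\geq0$, and we put
$$
\lambda:=\gamma+k,\qquad \nu:=k+\frac12,\qquad\delta:=\gamma+\nu=\lambda+\frac12 .
$$
For a compact interval $I$, we denote by $\mathcal D_\gamma(I)$ the set of the laws of the Dirichlet means of order $\gamma$ with base carried by $I$. By (\ref{MK}), this set is weakly compact, and affine maps send Dirichlet means to Dirichlet means. If a Dirichlet mean takes its values in $I$, then its base is carried by $I$, because the logarithmic derivative of (\ref{MK}) is real and analytic on $\RR\setminus(-I)$.

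The letter $C$ denotes a random variable, independent of all the others, with density proportional to $(1-c^2)^{\lambda-1}$ on $]-1,1[$. For $X$ with values in $[-1,1]$ and $t\in\RR$ we introduce
\begin{equation}
Z_t:=X\cos t+C\sqrt{1-X^2}\,\sin t .
\label{Z}
\end{equation}
When $2\delta$ is an integer and $X$ is the height of a point of the sphere $S^{2\delta}$, $Z_t$ is its height after a step of length $t$ in a uniformly distributed direction.

\begin{Theorem}
Let $\gamma>0$ and $k\geq0$. If the law of $X$ belongs to $\mathcal D_\gamma([-1,1])$, then so does the law of $Z_t$, for all $t\in\RR$.
\label{sphere}
\end{Theorem}

The proof is given at the end of part 3. We first construct the field associated with $X$. Let $m$ be the probability measure with density proportional to $(1-s^2)^{\delta-1}$ on $]-1,1[$, and let $R_n$ be its orthogonal polynomials, normalized by $R_n(1)=1$. They are the eigenfunctions of
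$$
L:=(1-s^2)\partial_s^2-(2\lambda+1)s\,\partial_s,
$$
with eigenvalues $-n(n+2\lambda)$. We put
$$
\tau_t\phi(s):=\EE\,\phi\left(s\cos t+C\sqrt{1-s^2}\sin t\right).
$$
The product formula of Gegenbauer (see e.g. \cite{AAR}) reads
\begin{equation}
\tau_tR_n=R_n(\cos t)R_n .
\label{geg}
\end{equation}
Hence $\tau_t$ is symmetric on $L^2(m)$. A function $\phi\in C^\infty([-1,1])$ has rapidly decreasing coefficients, and each derivative of $R_n$ is polynomially bounded in $n$. Therefore $\tau_t\phi(s)$ is smooth on $[-1,1]\times\RR$, it depends continuously on $\phi$ in the $C^\infty$ topology, and
\begin{equation}
\left(\partial_t^2+2\lambda\cot t\,\partial_t\right)\tau_t\phi=\tau_tL\phi .
\label{darboux}
\end{equation}

Let $\DD$ be the open unit disc, $\TT$ its boundary, and $\omega:=X+iC\sqrt{1-X^2}\in\overline\DD$. For $\xi\in\DD$ we have $1+\bar\omega\xi\neq0$ and $|\omega+\xi|\leq|1+\bar\omega\xi|$. Hence we can define a holomorphic function on $\DD^2$ by
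\begin{equation}
V(\xi,\eta):=\EE\left(1+\bar\omega\xi+\omega\eta+\xi\eta\right)^{-\gamma},\qquad V(0,0)=1 .
\label{V}
\end{equation}
Since $C$ is symmetric, $V$ is symmetric and has real Taylor coefficients. For $\Im w>|\Im t|$ we put
\begin{equation}
u(w,t):=2^\gamma e^{i\gamma w}V(\xi,\eta),\qquad \xi=e^{i(w+t)},\quad\eta=e^{i(w-t)} .
\label{u}
\end{equation}
For real $t$ we have $1+\bar\omega\xi+\omega\eta+\xi\eta=2e^{iw}(\cos w+Z_t)$, so that
\begin{equation}
u(w,t)=\EE\,(\cos w+Z_t)^{-\gamma}.
\label{uZ}
\end{equation}
When $0<\Re w<\pi$, $\cos w$ lies in the lower half-plane and the power is the principal one. For real $t$ we also have
\begin{equation}
u(w,-t)=u(w,t),\quad u(-\bar w,t)=\overline{u(w,t)},\quad u(\pi-\bar w,\pi-t)=e^{i\pi\gamma}\,\overline{u(w,t)} .
\label{sym}
\end{equation}

\begin{Lemma}
For $\Im w>0$ and $0<t<\pi$, we have
\begin{equation}
\partial_w^2u-2k\cot w\,\partial_wu+(\lambda^2-k^2)u=\partial_t^2u+2\lambda\cot t\,\partial_tu .
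\label{KG}
\end{equation}
\label{lemeq}
\end{Lemma}

When $n=2\delta$ is an integer, (\ref{KG}) says that $(\sin w)^\gamma u$ is a zonal solution of the Klein-Gordon equation with squared mass $\gamma(n-\gamma)$ on the de Sitter space $]0,\pi[\times S^n$, with metric $(\sin w)^{-2}(dw^2-g_{S^n})$. Formula (\ref{uZ}) is then a superposition of the plane waves of \cite{BM}. We shall not need this interpretation.\\

{\it Proof of Lemma \ref{lemeq}.}
Let $K:=(c+s)^{-\gamma}$. We write $1-s^2=1-c^2+2c(c+s)-(c+s)^2$ and $s=(c+s)-c$, and we get
$$
LK=(1-c^2)\partial_c^2K-(1-2k)c\,\partial_cK+\gamma(\gamma+2k)K .
$$
With $c=\cos w$, the right member is $\partial_w^2K-2k\cot w\,\partial_wK+(\lambda^2-k^2)K$. Since $u=\EE\,(\tau_tK)(X)$, the result follows from (\ref{darboux}).
\fin

We say that $X$ is {\it regular} if its law is $\rho\,dm$, with $\rho\in C^\infty([-1,1])$ and $\rho>0$ on $[-1,1]$. We put $\partial_\pm:=\partial_w\pm\partial_t$ and $\Omega:=]0,\pi[_w\times]0,\pi[_t$.

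\begin{Lemma}
We assume that $k>0$ and that $X$ is regular. Then $V$, $\xi\partial_\xi V$ and $\eta\partial_\eta V$ extend continuously to $\overline\DD^2$. The boundary value of $u$ is smooth on $]0,\pi[\times\RR$ and satisfies (\ref{KG}) on $\Omega$. The functions
\begin{equation}
\Pi_\pm:=(\sin w)^{-2k}\,\Im\left(\bar u\,\partial_\pm u\right)
\label{Pi}
\end{equation}
extend continuously to $\overline\Omega$, and they are strictly positive on the sides $w=0$ and $w=\pi$. These five continuous functions depend continuously on $\rho\in C^\infty([-1,1])$ for the uniform norm.
\label{lemreg}
\end{Lemma}

{\it Proof of Lemma \ref{lemreg}.}
Since $\tau_t$ is symmetric, the law of $Z_t$ is $\tau_t\rho\,dm$. Thus for $0<\Re w<\pi$ we have $u(w,t)=J(\cos w,t)$, where
$$
J(c,t):=\int_{-1}^1(c+s)^{-\gamma}(1-s^2)^{\delta-1}M(s,t)\,ds,\qquad\Im c<0,
$$
and $M$, a constant multiple of $\tau_t\rho(s)$, is smooth and strictly positive. Since $k>0$ we can choose $\nu'$ with $\frac12<\nu'<\min(\nu,1)$. We apply Lemma \ref{app2} to $M$ and to its derivatives in $t$. The functions $J$ and $\partial_tJ$ are continuous for $\Im c\leq0$ and smooth for $c\neq\pm1$. Moreover, near $w=0$ and $w=\pi$,
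$$
|\partial_wu|=|\sin w|\,|\partial_cJ|\lesssim|\sin w|^{2\nu'-1}.
$$
With (\ref{u}) and (\ref{sym}), we deduce that $u$ and $\partial_\pm u$ are continuous on $\{\Im w\geq0\}\times\RR$. Hence the dilates $F(r\xi,r\eta)$ of each of the functions $F=V$, $\xi\partial_\xi V$, $\eta\partial_\eta V$ converge uniformly on $\TT^2$ as $r\rightarrow1$. By the maximum principle they converge uniformly on $\overline\DD^2$. Equation (\ref{KG}) holds on $\Omega$ by continuity.

Now let $w\in[0,\pi[$. By (\ref{im}) and Lemma \ref{app1}, used with $a=1-\gamma$ and $b=\delta$, we have
\begin{equation}
\Im u(w,t)=(1-\cos w)^{\nu}\,\chi(1-\cos w,t),
\label{imu}
\end{equation}
where $\chi$ is smooth on $[0,2[\times\RR$ and $\chi(0,t)>0$. On the other hand $u(0,t)=J(1,t)>0$. We write
$$
\Im(\bar u\,\partial_\pm u)=\Re u\;\partial_\pm\Im u-\Im u\;\partial_\pm\Re u .
$$
Since $2\nu-1=2k$, we see that $\Pi_\pm$ is continuous up to $w=0$, and
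$$
\Pi_\pm(0,t)=\nu\,2^{1-\nu}\chi(0,t)\,u(0,t)>0 .
$$
The side $w=\pi$ is treated with the following consequence of (\ref{sym}):
\begin{equation}
\Pi_\pm(\pi-w,\pi-t)=\Pi_\pm(w,t).
\label{symPi}
\end{equation}
Finally $u$ and $\chi$ are linear in $\rho$, and each of the estimates above involves finitely many derivatives of $\rho$. This gives the continuous dependence.
\fin

\section{A maximum principle for the phase}

Where $V\neq0$ we introduce the logarithmic derivatives
\begin{equation}
p_+:=\frac{\partial_+u}{u}=i\gamma+2i\,\frac{\xi\partial_\xi V}{V},\qquad
p_-:=\frac{\partial_-u}{u}=i\gamma+2i\,\frac{\eta\partial_\eta V}{V}.
\label{p}
\end{equation}
On $\Omega$, the functions $\Im p_\pm$ are the derivatives of the phase of $u$ along the characteristics, and they have the signs of $\Pi_\pm$. We say that a regular $X$ is {\it causal} if $V$ does not vanish on $\overline\DD^2$ and $\Pi_\pm>0$ on $\overline\Omega$. The reflections $t\mapsto-t$ and $w\mapsto-w$ exchange $\Im p_+$ and $\Im p_-$. Hence for a causal $X$ these two functions are nonnegative on $\TT^2$. Since they are pluriharmonic, we get
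\begin{equation}
\Im p_\pm\geq0\quad\text{on }\overline\DD^2 .
\label{herg}
\end{equation}

\begin{Theorem}
We assume that $k>0$. Let $(X_\theta)$ be a family of regular variables, indexed by an interval, such that $\theta\mapsto\rho_\theta\in C^\infty([-1,1])$ is continuous. We assume that for all $\theta$
\begin{equation}
\Im\left(\bar u\,\partial_wu\right)(w,0)>0,\qquad0<w<\pi .
\label{axis}
\end{equation}
If one of the variables $X_\theta$ is causal, then all of them are causal.
\label{max}
\end{Theorem}

The classical maximum principles for hyperbolic equations (\cite{ANP}, \cite{weinberger}) also rest on an integration along the characteristics, but they require a coupling coefficient of constant sign. Here this coefficient has no fixed sign. We use instead that it increases wherever $\Im p_\pm$ vanishes. This comes from the holomorphy, as in the lemma of Jack \cite{jack}.\\

{\it Proof of Theorem \ref{max}.}
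We have $\partial_tu(w,0)=0$. Hence (\ref{axis}), (\ref{symPi}) and Lemma \ref{lemreg} show that for all $\theta$
\begin{equation}
\Pi_\pm>0\quad\text{on }\partial\Omega .
\label{bord}
\end{equation}
The set of the $\theta$ such that $X_\theta$ is causal is open by Lemma \ref{lemreg}. To prove that it is closed, we consider a point of its closure. By the Hurwitz theorem, the corresponding $V$ does not vanish on $\DD^2$, and $\Im p_\pm\geq0$ there. For $(\xi,\eta)\in\overline\DD^2$ and $0<r<1$, (\ref{p}) gives
$$
r\frac{d}{dr}\log|V(r\xi,r\eta)|\geq-\gamma ,
$$
hence $|V(\xi,\eta)|\geq2^{-\gamma}|V(\xi/2,\eta/2)|>0$. Therefore $p_\pm$ are continuous on $\overline\DD^2$ and (\ref{herg}) holds. It remains to show that $\Im p_\pm$ do not vanish in $\Omega$.

We put $A_\pm:=k\cot w\pm\lambda\cot t$. Equation (\ref{KG}) becomes
$$
\partial_+\partial_-u=A_+\partial_+u+A_-\partial_-u-(\lambda^2-k^2)u,
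$$
that is to say
$$
\partial_-p_+=A_+p_+-(p_+-A_-)p_--(\lambda^2-k^2).
$$
We take the imaginary part on $\Omega$ and we obtain
\begin{equation}
\partial_-\Im p_+=a\,\Im p_+-b\,\Im p_-,\qquad a:=A_+-\Re p_-,\quad b:=\Re p_+-A_- .
\label{transport}
\end{equation}
We claim that at each point of $\Omega$
\begin{equation}
\Im p_+=0\;\Longrightarrow\;\partial_-b>0 .
\label{claim}
\end{equation}
Let $(w_0,t_0)$ be a zero of $\Im p_+$, and put $F(r):=p_+(w_0+r,t_0-r)$. When $r$ varies, $\xi$ is fixed on $\TT$ and $\eta=e^{i(w_0-t_0)}e^{2ir}$. Thus $F$ is holomorphic for $\Im r>0$ and continuous for $\Im r\geq0$, and $\Im F\geq0$. Its boundary value is smooth near $0$, hence $F$ is smooth up to the boundary near $0$. From
$$
0\leq\Im F(i\varepsilon)=\varepsilon\,\Re F'(0)+O(\varepsilon^2)
$$
we get $\Re\,\partial_-p_+(w_0,t_0)\geq0$. Since
$$
-\partial_-A_-=\frac{k}{\sin^2w}+\frac{\lambda}{\sin^2t}>0,
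$$
the claim is proved.

Now suppose that $\Im p_+(w_0,t_0)=0$ at some point of $\Omega$. We restrict all the functions to the segment $r\mapsto(w_0+r,t_0-r)$, $r\in]r_-,r_+[$, which crosses $\Omega$ from boundary to boundary. We put
$$
P(r):=\Im p_+(r)\,\exp\left(-\int_0^ra\right)\geq0 .
$$
By (\ref{transport}) and (\ref{herg}), we have $P'\leq0$ where $b\geq0$, and $P'\geq0$ where $b\leq0$.

First we assume that $b(0)\geq0$. Let $r_1$ be the supremum of the $r\in[0,r_+[$ such that $P=0$ on $[0,r]$, and suppose that $r_1<r_+$. Then (\ref{claim}) gives $b'>0$ on $[0,r_1]$, hence $b\geq0$ on some interval $[r_1,r_1+\varepsilon]$. On this interval $P$ is nonnegative and nonincreasing, and $P(r_1)=0$. So $P$ vanishes there, which contradicts the definition of $r_1$. We conclude that $P=0$ on $[0,r_+[$. When $b(0)<0$, the same argument toward the left shows that $P=0$ on $]r_-,0]$. In both cases $\Pi_+$ vanishes at a point of $\partial\Omega$, and this contradicts (\ref{bord}).

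The proof for $p_-$ is obtained by exchanging the signs $+$ and $-$, since $\partial_+A_+=\partial_-A_-$.
\fin

To start the continuity method we use the invariant measure. We keep $k>0$ fixed and we let the order vary. For $\theta>0$, let $S_\theta$ have a density proportional to $(1-s^2)^{\theta+\nu-1}$ on $]-1,1[$, and put
$$
g_\theta(w):=\EE\,(\cos w+S_\theta)^{-\theta}.
$$
This is the function $u$ associated with $\rho=1$ when $\gamma$ is replaced by $\theta$. It does not depend on $t$.

\begin{Lemma}
Let $B_\theta$ have the beta law of parameters $(\theta,k+1)$. Then
\begin{equation}
g_\theta(w)=2^\theta e^{i\theta w}\,\EE\left(1-e^{2iw}B_\theta\right)^k .
\label{g}
\end{equation}
Moreover $\Im(\bar g_\theta g_\theta')>0$ on $]0,\pi[$, and $S_\gamma$ is causal.
\label{base}
\end{Lemma}

{\it Proof of Lemma \ref{base}.}
By (\ref{u}) we can write $g_\theta=2^\theta e^{i\theta w}v_\theta(e^{2iw})$, where $v_\theta(z)=\sum a_nz^n$ and $a_0=1$. Equation (\ref{KG}) reduces to
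\begin{equation}
g_\theta''-2k\cot w\,g_\theta'+\theta(\theta+2k)g_\theta=0 .
\label{ode}
\end{equation}
It gives $(n+1)(n+1+\theta+k)a_{n+1}=(n+\theta)(n-k)a_n$. Thus $v_\theta={}_2F_1(-k,\theta;\theta+k+1;\cdot)$, and (\ref{g}) is the Euler integral. The coefficients of (\ref{ode}) are real, hence $(\sin w)^{-2k}\Im(\bar g_\theta g_\theta')$ is constant on $]0,\pi[$. This constant is strictly positive by Lemma \ref{lemreg}. Since also $v_\theta(1)>0$, the function $v_\theta$ has no zero on $\TT$. Finally $v_\theta$ depends continuously on $\theta$ in $C^0(\overline\DD)$, and it tends uniformly to $1$ as $\theta\rightarrow0$. By the argument principle it has no zero in $\overline\DD$.
\fin

{\it Proof of Theorem \ref{sphere}.}
The set $\mathcal D_\gamma([-1,1])$ is weakly closed, and the law of $Z_t$ depends continuously on $k$ and on the base of $X$. We may therefore assume that $k>0$ and that the base is $\varphi(a)da$, with $\varphi\in C_0^\infty(]-1,1[)$.

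We put $X_\gamma:=S_\gamma$, and for $0<\theta<\gamma$
$$
X_\theta:=DS_\theta+(1-D)Y .
$$
Here the three variables are independent, $D$ has the beta law of parameters $(\theta,\gamma-\theta)$, and $Y$ is the Dirichlet mean of order $\gamma-\theta$ with base $\varphi(a)da$. We have $\EE\,(Dx+(1-D)y)^{-\gamma}=x^{-\theta}y^{\theta-\gamma}$ for $x,y>0$. Hence for $0<\theta\leq\gamma$
\begin{equation}
\begin{split}
F_\theta(w)&:=\EE\,(\cos w+X_\theta)^{-\gamma}\\
&\phantom{:}=g_\theta(w)\exp\left(-(\gamma-\theta)\int\log(\cos w+a)\varphi(a)\,da\right).
\end{split}
\label{F}
\end{equation}
On $[0,\pi]$ the exponential is a smooth function of $\cos w$, and it is real and positive near $w=0$. Its argument is $\pi(\gamma-\theta)\int_{-1}^{-\cos w}\varphi$, which is nondecreasing. With Lemma \ref{base}, this proves (\ref{axis}).

We check that $X_\theta$ is regular. We put $r:=1-\cos w$. Formula (\ref{imu}) for $g_\theta$, together with (\ref{g}) and (\ref{F}), shows that
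$$
\Im F_\theta=r^\nu\chi_\theta(r),\qquad\chi_\theta\in C^\infty([0,2[),\quad\chi_\theta(0)>0 .
$$
By Lemma \ref{app1} and (\ref{g}), $\chi_\theta$ depends continuously on $\theta\in]0,\gamma]$. As a function of $c=\cos w$, $F_\theta$ is continuous on the closed lower half-plane and real for $c\geq1$. We can therefore invert (\ref{im}): on $]-\infty,2[$, the law of $1+X_\theta$ is
$$
\frac{\Gamma(\gamma)}{\pi}\,Y_{\gamma-1}*\left(r_+^\nu\chi_\theta\right).
$$
By Lemma \ref{app1}, this is the product of $r_+^{\delta-1}$ by a smooth function on $[0,2[$, which is strictly positive at $0$ and depends continuously on $\theta$. The same argument applies to $-X_\theta$, with $\varphi(-a)$ in place of $\varphi(a)$. Thus the law of $X_\theta$ is $\rho_\theta\,dm$, where $\theta\mapsto\rho_\theta\in C^\infty([-1,1])$ is continuous and $\rho_\theta(\pm1)>0$. Given a compact interval of $]-1,1[$, the conditional density of $X_\theta$ knowing $(D,Y)$ has a positive lower bound on it as soon as $D$ is close enough to $1$. This event has a positive probability, so $\rho_\theta>0$ everywhere.

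Now Theorem \ref{max} and Lemma \ref{base} show that all the $X_\theta$ are causal. We fix $\theta$ and $t\in\RR$, we denote by $Z_t^\theta$ the variable (\ref{Z}) associated with $X_\theta$, and we put
$$
v(z):=V(ze^{it},ze^{-it})=\EE\left(1+2zZ^\theta_t+z^2\right)^{-\gamma},\qquad z\in\DD .
$$
This function has no zero, and $\Re\left(1+\frac{zv'}{\gamma v}\right)\geq0$ by (\ref{p}) and (\ref{herg}). The Herglotz theorem gives a probability measure $\varpi$ on $\TT$ such that
$$
1+\frac{zv'(z)}{\gamma v(z)}=\int_{\TT}\frac{1-z\zeta}{1+z\zeta}\,d\varpi(\zeta).
$$
Since $v$ has real coefficients, $\varpi$ is invariant under conjugation. An integration yields
$$
v(z)=\exp\left(-\gamma\int_{\TT}\log\left(1+2z\Re\zeta+z^2\right)d\varpi(\zeta)\right).
$$
This is (\ref{MK}) at the point $\frac12(z+z^{-1})$, with the image of $\varpi$ by $\zeta\mapsto\Re\zeta$ as base. Hence the law of $Z^\theta_t$ belongs to $\mathcal D_\gamma([-1,1])$. Finally (\ref{g}) and (\ref{F}) show that $X_\theta$ tends to $X$ in law as $\theta\rightarrow0$, so $Z_t^\theta$ tends to $Z_t$ in law.
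\fin

\section{The rectangular convolution}

In this part $k$ is given by (\ref{k}), so that $\delta=q\gamma$. We denote by $\mathcal P$ the set of the compactly supported probability measures on $[0,\infty[$, and we put
$$
\mathcal N:=\left\{\mu'\in\mathcal P;\;\;\mu\boxplus_{q,\gamma}\mu'\in\mathcal P\ \text{ for all }\mu\in\mathcal P\right\}.
$$

\begin{Theorem}
Let $\gamma>0$ and $q\geq1+\frac1{2\gamma}$.

(i) Every point mass at $b\geq0$ belongs to $\mathcal N$.

(ii) Let $b\geq0$, $\ell>0$, and let $B$ have the beta law of parameters $(q\gamma,\ell)$. Then $bB$ is a Dirichlet mean of order $\gamma$, and its base belongs to $\mathcal N$.

(iii) The set $\mathcal N$ is stable under $\boxplus_{q,\gamma}$ and under weak limits of measures with uniformly bounded supports.
\label{rect}
\end{Theorem}

The bases in (ii) are the laws of Jacobi type mentioned in the Introduction. In integer dimensions, $B$ is the squared length of the projection on $\RR^{2\delta}$ of a uniform unit vector of $\RR^{2\delta+2\ell}$. We shall deduce (ii) from (i) applied in this higher dimension.\\

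{\it Proof of Theorem \ref{rect}.}
We recall the product formula for the Bessel functions (see \cite{kingman}):
\begin{equation}
{}_0F_1(\delta;yx)\;{}_0F_1(\delta;yb)=\EE\;{}_0F_1\left(\delta;y\left(x+b+2C\sqrt{xb}\right)\right),\qquad x,b\geq0 .
\label{bessel}
\end{equation}
Let $X$ and $X'$ be independent Dirichlet means with bases $\mu,\mu'\in\mathcal P$. By (\ref{Psi}), (\ref{conv}) and (\ref{bessel}), $\mu\boxplus_{q,\gamma}\mu'$ belongs to $\mathcal P$ if and only if
\begin{equation}
X+X'+2C\sqrt{XX'}
\label{sum}
\end{equation}
is a Dirichlet mean of order $\gamma$, and then it is the base of this mean. Hence (iii) follows from the associativity of (\ref{conv}) and from the compactness of $\mathcal D_\gamma(I)$.

To prove (i), we apply Theorem \ref{sphere} to $1-\frac{\varepsilon^2}{2}X$, with $\varepsilon>0$ small and $t=-\varepsilon\sqrt b$. The variable $2\varepsilon^{-2}(1-Z_t)$ is a Dirichlet mean of order $\gamma$. It stays in a fixed compact interval, and it converges to $X+b+2C\sqrt{bX}$ as $\varepsilon\rightarrow0$. This limit is therefore a Dirichlet mean.

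To prove (ii), we first expand the mean in powers of $b$. The function $x\mapsto{}_0F_1(\delta;yx)$ is an eigenfunction of $H:=x\partial_x^2+\delta\partial_x$, with eigenvalue $y$. Thus (\ref{bessel}) gives, for every polynomial $\phi$,
\begin{equation}
\EE\,\phi\left(x+b+2C\sqrt{xb}\right)=\sum_{n=0}^\infty\frac{b^n}{n!\,(\delta)_n}H^n\phi(x).
\label{piz}
\end{equation}
For $\phi(x)=(z+x)^{-\gamma}$ with $z>0$, the left member is holomorphic for $|b|<z$. Each of its Taylor coefficients depends on a finite jet of $\phi$ at $x$, so (\ref{piz}) remains true. For this function we have $H\phi=\Lambda\phi$, where
$$
\Lambda:=-z\partial_z^2+(\nu-1)\partial_z .
$$
With $f(z):=\EE\,(z+X)^{-\gamma}$, we obtain
\begin{equation}
\EE\left(z+X+b+2C\sqrt{bX}\right)^{-\gamma}=\sum_{n=0}^\infty\frac{b^n}{n!\,(\delta)_n}\Lambda^nf(z),\qquad z>b .
\label{serie}
\end{equation}

The number $k$ and the operator $\Lambda$ are unchanged when $(\gamma,\delta)$ is replaced by $(\gamma+\ell,\delta+\ell)$. Given $R>0$, we apply (i) with these new parameters to the base obtained by adding to $\frac{\gamma}{\gamma+\ell}\mu$ the mass $\frac{\ell}{\gamma+\ell}$ at the point $R$. By (\ref{MK}) and (\ref{serie}), the function
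$$
h_R(z):=\sum_{n=0}^\infty\frac{b^n}{n!\,(\delta+\ell)_n}\Lambda^n\left[f(z)\left(1+\frac zR\right)^{-\ell}\right]
$$
satisfies
\begin{equation}
-\frac{h_R'(z)}{h_R(z)}=\int_0^\infty\frac{d\sigma_R(a)}{z+a},\qquad z>b,
\label{hR}
\end{equation}
where $\sigma_R$ is a positive measure of mass $\gamma+\ell$.

We let $R$ tend to infinity. If $g$ is holomorphic and $|g|\leq1$ for $|z-r|\leq r/2$, the Cauchy inequalities on $n$ nested discs give $|\Lambda^ng|\leq(Kn^2/r)^n$ for $|z-r|\leq r/4$, where $K$ depends only on $\nu$. We fix $r$ large enough. Then $h_R$ converges uniformly on this smaller disc to
$$
h(z):=\sum_{n=0}^\infty\frac{b^n}{n!\,(\delta+\ell)_n}\Lambda^nf(z)=\EE\left(z+X+bB+2C\sqrt{bBX}\right)^{-\gamma}.
$$
The last equality follows from (\ref{serie}), since $\EE B^n=(\delta)_n/(\delta+\ell)_n$. A subsequence of $\sigma_R$ converges vaguely to a finite positive measure $\sigma$ on $[0,\infty[$. We deduce that $h$ and $\sigma$ satisfy (\ref{hR}) near $r$, hence for all $z>0$ by analyticity. Now $-h'/h$ is holomorphic at infinity and equivalent to $\gamma/z$ there, so $\sigma$ has compact support and mass $\gamma$. We conclude that (\ref{sum}), with $X'=bB$, is the Dirichlet mean with base $\sigma/\gamma$. The case $X=0$ shows that $bB$ is itself a Dirichlet mean.
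\fin

We do not know whether $\mathcal N=\mathcal P$ when $k>0$. For a measure $\mu'$ with several atoms, the analogue of (\ref{transport}) couples more than two families of characteristics, and the proof of Theorem \ref{max} does not apply.

\section{Appendix}

For $a\in\RR$, let $Y_a:=r_+^{a-1}/\Gamma(a)$, defined as a distribution by analytic continuation. We recall that $Y_a'=Y_{a-1}$, that $Y_a*Y_b=Y_{a+b}$, that $Y_0$ is the Dirac mass, and that $\Im(x-i0)^{-\gamma}=\frac{\pi}{\Gamma(\gamma)}Y_{1-\gamma}(-x)$ (see \cite{hormander}, section 3.2). Let $Z$ take its values in $[-1,1]$, and let $Q$ be the law of $1+Z$. Then, in the sense of distributions in $r=1-c$,
\begin{equation}
\Im\,\EE\,(c-i0+Z)^{-\gamma}=\frac{\pi}{\Gamma(\gamma)}\left(Y_{1-\gamma}*Q\right)(r).
\label{im}
\end{equation}

\begin{Lemma}
Let $b>0$, $a+b>0$ and $\phi\in C^\infty([0,2[)$. Then on $]-\infty,2[$
$$
Y_a*\left(r_+^{b-1}\phi\right)=r_+^{a+b-1}\phi_1,\qquad\phi_1(0)=\frac{\Gamma(b)}{\Gamma(a+b)}\phi(0),
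$$
where $\phi_1\in C^\infty([0,2[)$ depends continuously on $(a,b,\phi)$.
\label{app1}
\end{Lemma}

{\it Proof.}
For $a>0$ we have
$$
\phi_1(r)=\frac{1}{\Gamma(a)}\int_0^1(1-x)^{a-1}x^{b-1}\phi(rx)\,dx .
$$
In general we apply this formula to $a+N>0$ and we differentiate $N$ times. No term supported at the origin appears, because $a+b>0$.
\fin

\begin{Lemma}
Let $M\in C^\infty([-1,1])$ and $0<\nu'<\min(\nu,1)$. The function
$$
J(c):=\int_{-1}^1(c+s)^{-\gamma}(1-s^2)^{\delta-1}M(s)\,ds,\qquad\Im c<0,
$$
extends continuously to $\Im c\leq0$. The extension is smooth for $c\neq\pm1$, and $|J'(c)|\lesssim|1-c^2|^{\nu'-1}$ near $\pm1$. Each of the corresponding bounds involves finitely many derivatives of $M$.
\label{app2}
\end{Lemma}

{\it Proof.}
For $G\in C_0^\infty(\RR)$, integrations by parts show that
$$
J_G(c):=\int(c+s)^{-\gamma}G(s)\,ds
$$
is smooth on the closed lower half-plane, and $|J_G^{(l)}(c)|\lesssim(1+|c|)^{-\gamma-l}$. By a partition of unity it is enough to treat a neighbourhood of $s=-1$, the other end being similar. There we decompose the density as $\sum_{j\geq0}2^{-j(\delta-1)}G_j(2^j(1+s))$, where $(G_j)$ is bounded in $C_0^\infty([\frac14,1])$. Since $\delta-\gamma=\nu$, its contribution to $J$ is
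$$
\sum_{j\geq0}2^{-j\nu}J_{G_j}\left(2^j(c-1)\right).
$$
This series converges uniformly, and all its derivatives converge locally uniformly for $c\neq1$. Its first derivative is bounded by a multiple of
$$
\sum_{j\geq0}2^{j(1-\nu)}\left(2^j|c-1|\right)^{\nu'-1}\lesssim|c-1|^{\nu'-1}.
$$
\fin

\begin{thebibliography}{99}

\bibitem{ANP}
S. Agmon, L. Nirenberg, M. H. Protter,
A maximum principle for a class of hyperbolic equations and applications to equations of mixed elliptic-hyperbolic type,
{\it Comm. Pure Appl. Math.} 6 (1953), 455--470.

\bibitem{ABMV}
R. Allez, J.-P. Bouchaud, S. N. Majumdar, P. Vivo,
Invariant $\beta$-Wishart ensembles, crossover densities and asymptotic corrections to the Mar\v{c}enko-Pastur law,
{\it J. Phys. A} 46 (2013), 015001.

\bibitem{AAR}
G. E. Andrews, R. Askey, R. Roy,
{\it Special Functions}
(Cambridge University Press, 1999).

\bibitem{BG}
F. Benaych-Georges,
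Rectangular random matrices, related convolution,
{\it Probab. Theory Related Fields} 144 (2009), 471--515.

\bibitem{BCG}
F. Benaych-Georges, C. Cuenca, V. Gorin,
Matrix addition and the Dunkl transform at high temperature,
{\it Commun. Math. Phys.} 394 (2022), 735--795.

\bibitem{BM}
J. Bros, U. Moschella,
Two-point functions and quantum fields in de Sitter universe,
{\it Rev. Math. Phys.} 8 (1996), 327--391.

\bibitem{CR}
D. M. Cifarelli, E. Regazzini,
Distribution functions of means of a Dirichlet process,
{\it Ann. Statist.} 18 (1990), 429--442.

\bibitem{GM}
V. Gorin, A. W. Marcus,
Crystallization of random matrix orbits,
{\it Int. Math. Res. Not.} (2020), no. 3, 883--913.

\bibitem{GrM}
A. Gribinski, A. W. Marcus,
A rectangular additive convolution for polynomials,
{\it Comb. Theory} 2 (2022), no. 1.

\bibitem{hormander}
L. H\"ormander,
{\it The Analysis of Linear Partial Differential Operators I},
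second edition (Springer, 1990).

\bibitem{jack}
I. S. Jack,
Functions starlike and convex of order $\alpha$,
{\it J. London Math. Soc.} (2) 3 (1971), 469--474.

\bibitem{kerov}
S. Kerov,
Interlacing measures,
{\it Amer. Math. Soc. Transl.} Ser. 2, 181 (1998), 35--83.

\bibitem{kingman}
J. F. C. Kingman,
Random walks with spherical symmetry,
{\it Acta Math.} 109 (1963), 11--53.

\bibitem{mergny}
P. Mergny,
Stability of the Markov-Krein transform under classical convolutions,
arXiv:2610.18436, 2026.

\bibitem{MP}
P. Mergny, M. Potters,
Rank one HCIZ at high temperature: interpolating between classical and free convolutions,
{\it SciPost Phys.} 12 (2022), 022.

\bibitem{rosler}
M. R\"osler,
Bessel convolutions on matrix cones,
{\it Compos. Math.} 143 (2007), 749--779.

\bibitem{rusch}
S. Ruscheweyh,
{\it Convolutions in Geometric Function Theory}
(Presses de l'Universit\'e de Montr\'eal, 1982).

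\bibitem{TT}
H. D. Trinh, K. D. Trinh,
Beta Laguerre processes in a high temperature regime,
{\it Stochastic Process. Appl.} 136 (2021), 192--205.

\bibitem{weinberger}
H. F. Weinberger,
A maximum property of Cauchy's problem,
{\it Ann. of Math.} 64 (1956), 505--513.

\bibitem{weinstein}
A. Weinstein,
Generalized axially symmetric potential theory,
{\it Bull. Amer. Math. Soc.} 59 (1953), 20--38.

\bibitem{xu}
J. Xu,
Rectangular matrix additions in low and high temperatures,
{\it SIGMA} 22 (2026), 053; arXiv:2303.13812.

\end{thebibliography}
\end{document}
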